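# Near-Threshold Hadron States in a Box: Rigorous Mass Bounds and a Test for Binding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice studies of $D_{s0}^*(2317)$, $D_{s1}(2460)$ and X(3872) obtain poles from finite-volume levels by truncating the partial waves and fitting an amplitude. I prove two results that need neither step. Both hold for Hamiltonians with any number of bare quark-model states coupled to two-meson channels. (1) For spin-independent forces, the periodic and antiperiodic levels of a single box enclose each infinite-volume bound-state energy. This is exact for a force of finite range $R$, and holds with an explicit exponentially small error for an exchange tail, even on its left-hand cut. (2) Take a box $L\times L\times1.24256\,L$, antiperiodic along its long side. If the higher partial waves do not resonate, its levels cross threshold at the point where the system binds, up to a window $O(R^5/L^6)$ in the inverse scattering length. The leading coefficient of this window is sharp, the state may be much larger than the box, and a version with tensor forces holds.

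**Table of contents**

1. Introduction
2. Quark-model states and open channels in a box
3. $D_{s0}^*(2317)$ and $D_{s1}(2460)$
4. X(3872)
5. Conclusion

## 1. Introduction

The quark model places several positive-parity heavy mesons well above their observed masses. Each of them lies just below an S-wave two-meson threshold. In his 2007 review, Zhu [1] attributed the low masses to these channels. He proposed to follow the $DK$ and $D\bar D^*$ levels as functions of the lattice size, so as to tell bound states from continuum states.

Such simulations now exist [2–6]. They are analysed with Lüscher's method [7], usually keeping one partial wave and a few amplitude parameters. This analysis has known weaknesses.

- At light pion masses, the recent $D^{(*)}K$ and $B^{(*)}K$ calculation of Ref. [4] has levels on the two-pion left-hand cut, where the method is not strictly valid.
- In Ref. [6] the X(3872) level lies on the one-pion cut for three of the four pion masses.
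- For $T_{cc}$, including the cut changed an earlier finding of a virtual state [8].
- Formalisms that include the cut still drop exponentially small terms, which can be large for shallow states [9].

Boundary conditions are another established tool. Antiperiodic quarks were used to separate compact states from scattering states [10]. Periodic and antiperiodic binding energies have opposite leading corrections, so their average converges faster [11]. Twisting can move a level across threshold [12] and can probe the structure of $D_{s0}^*$ [13]. Rectangular boxes were treated in Ref. [14]. These works use asymptotic expansions or truncated quantization conditions.

Here I replace the approximate relations by inequalities that hold at finite $L$ and include every partial wave. They are theorems about coupled-channel Hamiltonians, not about QCD itself. They concern the existence and mass of a state, and do not determine its $q\bar q$ fraction.

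Section 2 defines the Hamiltonians. Section 3 treats states that fit in the box, and Section 4 those that do not. Section 5 is a summary.

## 2. Quark-model states and open channels in a box

At zero total momentum a state has a bare component $\psi_0$ and two-meson wave functions $\psi_i(\mathbf x)$. Its energy is

$$
h[\psi]=\langle\psi_0,H_0\psi_0\rangle+\sum_i\int\Big(\frac{|\nabla\psi_i|^2}{2\mu_i}+\Delta_i|\psi_i|^2\Big)d^3x+\langle\psi,(V+U)\psi\rangle . \tag{1}
$$

There are finitely many channels, with thresholds $\Delta_i\ge0$, and the lowest threshold is zero. The other terms are as follows.

- $H_0$ is bounded below and has compact resolvent. It may describe one bare state or a whole confined spectrum.
- $V$ is a bounded self-adjoint operator acting only on the bare states and on the ball $r\le R$. It may be nonlocal, attractive or repulsive, and it contains the pair-creation vertices. No estimate below depends on its norm.
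- $U$ is a local exchange potential with $\|U(\mathbf x)\|\le u(r)$. The function $u$ is bounded and non-increasing, and decays exponentially. This term produces the left-hand cut.

In a box with shortest side $L>2R$, the operator $V$ is unchanged and $U$ is replaced by the sum of its periodic images. Levels are numbered upwards with multiplicity. In infinite volume I set $E_n=0$ if there are fewer than $n$ bound states. With this convention the min-max principle [15] gives every $E_n$.

## 3. $D_{s0}^*(2317)$ and $D_{s1}(2460)$

### 3.1 Two levels enclose the mass

Consider an S-wave state with tail $Ce^{-\kappa r}/(\sqrt{4\pi}\,r)$. In a large cube its energy shift is asymptotically

$$
\mp\,3C^2e^{-\kappa L}/(\mu L) \tag{2}
$$

for periodic (P) and antiperiodic (A) boundary conditions, respectively [7, 11, 16]. I show that the ordering suggested by Eq. (2) holds for every $L>2R$.

Assume that the Hamiltonian commutes with the three reflections $x_j\to-x_j$, acting trivially on spin and channel indices. For spinless mesons such as $DK$, this follows from rotation and parity invariance. Restrict to states even under all three reflections, which include the S wave. Let $\mathcal C=[-L/2,L/2]^3$ and

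$$
\delta=\sup_{\mathbf x\in\mathcal C}\ \sum_{\mathbf n\in\mathbb Z^3\setminus0}u(|\mathbf x+\mathbf nL|).
$$

**Theorem 1.** *For every $n$ and every $L>2R$,*

$$
\min(E_n^P,0)-\delta\ \le\ E_n\ \le\ E_n^A+\delta . \tag{3}
$$

*If $U=0$, then $\delta=0$ and the intervals are nested: $E_n^A$ is non-increasing in $L$, and $\min(E_n^P,0)$ is non-decreasing. Moreover, with $\mu=\min_i\mu_i$,*

$$
\min(E_n^A,0)-E_n^P\le\frac{\pi^2}{2\mu(L-2R)^2}. \tag{4}
$$

### 3.2 Proof of Theorem 1

The method is Dirichlet–Neumann bracketing [15]. It applies because an even function in $H^1(\mathcal C)$ takes equal values on opposite faces.

Periodicity is then no constraint, so the periodic form $h_P$ is the Neumann form. Antiperiodicity requires the two values to be opposite, so they vanish. The antiperiodic form $h_A$ is therefore the Dirichlet form.

*Upper bound.* Extend a Dirichlet function by zero. Only the images of $U$ distinguish $h$ from $h_A$, so $h[\psi]\le h_A[\psi]+\delta\|\psi\|^2$. Min-max gives the right side of Eq. (3).

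*A comparison rule.* Suppose a linear map $\Phi$ between two form domains satisfies

$$
\|\Phi\psi\|\le\|\psi\|,\qquad h[\psi]\ge h'[\Phi\psi]-c\|\psi\|^2,\qquad c\ge0 .
$$

Then $E_n\ge\min(E_n',0)-c$.

To see this, let $E_n<E<-c$. There is an $n$-dimensional space on which $h[\psi]<E\|\psi\|^2$ for $\psi\ne0$. On it,

$$
h'[\Phi\psi]<(E+c)\|\psi\|^2\le(E+c)\|\Phi\psi\|^2 .
$$

Thus $\Phi$ is injective there and $E_n'<E+c$. Now let $E\downarrow E_n$.

*Lower bound.* Let $\Phi$ be restriction to $\mathcal C$. Inside the cube, the images of $U$ have norm at most $\delta$. Outside, the kinetic and threshold terms are non-negative, and $\|U\|\le u(L/2)\le\delta$. The rule with $h'=h_P$ and $c=\delta$ gives the left side of Eq. (3).

*Nesting.* Repeat both arguments with a larger cube in place of $\mathbb R^3$.

*Width.* Let $\varphi(r)$ vanish for $r\le R$, rise linearly to $\pi/2$ at $r=L/2$, and stay constant beyond. Put $\varphi=0$ on the bare states. The localization identity

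$$
|\nabla\psi|^2=|\nabla(\psi\cos\varphi)|^2+|\nabla(\psi\sin\varphi)|^2-|\nabla\varphi|^2|\psi|^2
$$

gives $h_P[\psi]\ge h_A[\psi\cos\varphi]-c\|\psi\|^2$, where $c$ is the right side of Eq. (4). Apply the rule once more. ∎

Neither end of the interval can be moved inward. Take $U=0$, an interaction with one S-wave bound state, and $L$ large enough that its energies obey $e^P<e<e^A<0$. Add a decoupled bare state of energy $M$.

- If $e^P<M<e$, then $E_1^P<E_1=E_1^A$.
- If $e<M<e^A$, then $E_2^P=E_2<E_2^A$.

### 3.3 Application to $DK$

Antiperiodic valence $c$ and $s$ quarks make both $D$ and $K$ antiperiodic, while the total momentum stays zero. Ref. [13] showed that twisting the valence $s$ quark is sufficient in this channel, up to exponentially small terms. Existing gauge configurations can therefore be used.

An antiperiodic level below $-\delta$ proves that a bound state exists. A variational upper estimate of that level suffices for this purpose, although such estimates alone do not determine an amplitude [17].

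The proof uses no analytic continuation, so the levels may lie on the left-hand cut. The longest-range $DK$ force is two-pion exchange, for which $\delta$ has the exponential factor $e^{-m_\pi L}$.

To estimate the width of the interval, take $\kappa=188$ MeV, $\mu=392$ MeV, $C^2=2\kappa$ and $L=4.5$ fm. Equation (2) then gives about 3.5 MeV, against a binding energy of 45 MeV.

There are two qualifications. First, the $D_s\eta$ channel stays periodic under this twist and has to be absorbed into $V$. This neglects terms of order $e^{-\kappa_\eta L}$, with $\kappa_\eta\approx0.41$ GeV. Second, Theorem 1 covers $D_{s1}(2460)$ only if tensor and spin-orbit forces are neglected. The next section allows them.

## 4. X(3872)

### 4.1 Is a level below threshold a bound state?

In a periodic box, any weak attraction pulls a level below threshold. The usual criteria therefore ask how far below it lies [18], or examine the next level as well [19]. Both rely on the energy dependence of the phase shift.

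Theorem 1 avoids that input, but it certifies binding only when the box is larger than the state. The scattering length of X(3872) is comparable to or larger than practical boxes.

The remedy is to choose the shape of the box so that its leading effect vanishes exactly at threshold. A similar choice cancels a hydrodynamic size effect in molecular dynamics [20]. For a pure S wave, the resulting criterion follows from Lüscher's formula. The work below controls all the other waves.

### 4.2 The critical box

Take a box $L\times L\times\xi L$ with $\xi\ge1$, periodic in $x,y$ and antiperiodic in $z$. Let $G$ be the Green function of $-\nabla^2$ in it. The difference $g=G-1/(4\pi r)$ is harmonic for $r<L$.

Expand in transverse momenta. On the axis, with $t=z/L$ small and positive,

$$
4\pi LG=\pi\xi-2\pi t+\sum_{\mathbf n\in\mathbb Z^2\setminus0}\frac1{|\mathbf n|}\Big[e^{-2\pi|\mathbf n|t}-\frac{2\cosh(2\pi|\mathbf n|t)}{e^{2\pi\xi|\mathbf n|}+1}\Big].
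$$

Let $\mathcal Z(s)=4\zeta(s/2)\beta(s/2)$ be the analytic continuation of $\sum_{\mathbf n\ne0}|\mathbf n|^{-s}$. Here $\zeta$ and $\beta$ are the Riemann and Dirichlet functions, and $\mathcal Z(1)=-3.900265$, $\mathcal Z(3)=9.03362$.

The Mellin expansion, together with $\mathcal Z(0)=-1$ and $\mathcal Z(-1)=-\mathcal Z(3)/4\pi^2$, gives

$$
\sum_{\mathbf n\ne0}\frac{e^{-2\pi|\mathbf n|t}}{|\mathbf n|}=\frac1t+\mathcal Z(1)+2\pi t-\frac12\mathcal Z(3)t^2+O(t^4).
$$

Tetragonal symmetry allows only one $\ell=2$ harmonic. Hence

$$
4\pi L\,g(\mathbf x)=m(\xi)-Q(\xi)\frac{r^2}{L^2}P_2(\cos\theta)+(\text{terms with }\ell\ge4), \tag{5}
$$

$$
m(\xi)=\pi\xi+\mathcal Z(1)-\sum_{\mathbf n\ne0}\frac{2}{|\mathbf n|\,(e^{2\pi\xi|\mathbf n|}+1)},\qquad
Q(\xi)=\frac{\mathcal Z(3)}2+\sum_{\mathbf n\ne0}\frac{4\pi^2|\mathbf n|}{e^{2\pi\xi|\mathbf n|}+1}.
$$

The function $m$ increases strictly, starting from $m(1)=-0.7744$. It therefore has a single zero. The shells $|\mathbf n|=1,\sqrt2$ give

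$$
\xi_*=(3.900265+0.003253+0.000091)/\pi\simeq1.24256 .
$$

For $1.24\le\xi\le1.25$ the same series give $|m|<0.024$ and $Q<4.59$. A $32^2\times40$ lattice is thus nearly critical.

### 4.3 The threshold test

Consider one two-meson channel of spin 0 or 1, with multiplicity $d=1$ or $3$, coupled to any bare states. Set $U=0$ for now. Let $V$ and $H_0$ respect rotations and parity, with tensor forces allowed, and keep the sector of even $\ell$. Use units with $2\mu=1$.

Let $\mathcal B$ be the space of spin-valued even functions on the sphere $r=R$, with norm

$$
\|f\|^2=R\sum(2\ell+1)|f_{\ell m}|^2 .
$$

At this sphere, a zero-energy solution joins onto

$$
\sum_{\ell m}\big[\,p_{\ell m}(r/R)^\ell-(Ap)_{\ell m}(R/r)^{\ell+1}\big]Y_{\ell m}. \tag{6}
$$

Assume that no nonzero solution has $p=0$. Then Eq. (6) defines a bounded self-adjoint operator $A$, as shown in Step 3 below. Its S-wave block is $a/R$, where $a$ is the scattering length, taken to be nonzero. A shallow bound state has large positive $a$.

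Let $\iota$ embed $\mathbb C^d$ isometrically as the S wave, and let $P_h$ project onto $\ell\ge2$. There is a unique decomposition

$$
A=\frac aR\,ee^\dagger+A_h,\qquad e=\iota+\epsilon,\qquad \epsilon=P_h\epsilon,\qquad A_h=P_hA_hP_h . \tag{7}
$$

Here $\epsilon$ is the D/S mixing, with norm $|\epsilon|$. It vanishes for spin 0.

The strength of the higher waves is $\eta=\|A_h\|$. An S-wave analysis sets $\eta=0$, whereas I allow $\eta$ of order one.

For example, $\eta\le1$ for every spinless local potential with $V\ge-6/r^2$, however repulsive. In that case the radial solutions with $\ell\ge2$ are increasing, so $y=R\psi'/\psi\ge0$ at $r=R$. The eigenvalue $A_\ell=(y-\ell)/(y+\ell+1)$ then lies between $-1$ and $1$.

Let $N_\infty$ count the bound states and $N_{\rm box}$ the box levels below threshold. Define

$$
\rho=\frac{2R}L,\qquad \nu=\frac32\rho^5,\qquad \sigma=\rho^3\sqrt{0.33+2.3\rho^4},\qquad
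w=\frac{R\,|m(\xi)|}L+\frac{\eta(\sigma+\nu|\epsilon|)^2}{1-\eta\nu}.
$$

**Theorem 2.** *Let $1.24\le\xi\le1.25$, $\rho<1$ and $\eta\nu<1$.*

*(i) If $R/|a|>w+2\sigma|\epsilon|+\nu|\epsilon|^2$, then $N_{\rm box}=N_\infty$.*

*(ii) If $R/|a|>w$, then $|N_{\rm box}-N_\infty|\le d-1$.*

No assumption is made about the effective range, the bare masses or the shape of the amplitude. For spin 0 in the critical box, the two counts agree unless

$$
\frac1{|a|}\le21.12\,\eta\,\frac{R^5}{L^6}\,\big[1+O(\rho^4)\big]. \tag{8}
$$

For spin 1, part (ii) says that the box cannot create or lose a complete triplet.

### 4.4 Proof of Theorem 2

**Step 1. The box as an operator on the sphere.** Write $\gamma\psi$ for the boundary value of $\psi$ at $r=R$.

For $c\in\mathcal B$, let $\tilde c$ equal $c$ on the sphere, be harmonic elsewhere, and vanish at infinity. Then $\int|\nabla\tilde c|^2=\|c\|^2$. The interior contributes $I(c)=R\sum\ell|c_{\ell m}|^2$ to this integral. The surface charge $J_c=-\nabla^2\tilde c$ satisfies $\int\bar J_c\psi=\langle c,\gamma\psi\rangle$.

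In the box, this charge creates a potential with boundary value $(1+K)c$, where $Kc=\gamma(g*J_c)$. The operator $K$ is bounded and self-adjoint. Dirichlet's principle gives

$$
\langle c,(1+K)c\rangle=\max_\psi\Big[2\,{\rm Re}\langle c,\gamma\psi\rangle-\int_{\rm box}|\nabla\psi|^2\Big]. \tag{9}
$$

Step 2 shows that $1+K\ge1-\rho>0$. The least exterior kinetic energy for a given boundary value $f$ is therefore $\langle f,(1+K)^{-1}f\rangle-I(f)$.

Let $h_B$ be the part of Eq. (1) belonging to the ball and the bare states. Define

$$
q_K[\psi]=h_B[\psi]-I(\gamma\psi)+\langle\gamma\psi,(1+K)^{-1}\gamma\psi\rangle , \tag{10}
$$

and let $N(K)$ be the largest dimension of a space on which $q_K$ is negative. Minimizing over the exterior gives

$$
N_{\rm box}=N(K),\qquad N_\infty=N(0).
$$

In the second equality, the $1/r$ tail is cut off at a large radius, at arbitrarily small cost in energy.

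Equation (10) makes sense for any bounded self-adjoint $K$ with $1+K\ge{\rm const}>0$. Split $\psi$ into a harmonic part and a part that vanishes on the sphere. This shows that the gradient and boundary terms of $q_K$ control the $H^1$ norm. Hence $q_K$ has discrete spectrum, and its eigenvalues depend continuously on $K$.

**Step 2. Estimates of $K$.** In Eq. (9), restrict $\psi$ to vanish for $r\ge L/2$. Solving the Dirichlet problem in that ball gives

$$
K\ge-D,\qquad D={\rm diag}(\rho^{2\ell+1}).
$$

For $c$ with $\ell\ge2$, drop instead the energy outside that ball. Solving the Neumann problem gives

$$
K_{hh}\equiv P_hKP_h\le{\rm diag}\Big(\frac{\ell+1}{\ell}\rho^{2\ell+1}\Big).
$$

Together these imply $\|K_{hh}\|\le\nu$.

By the mean-value property, a unit constant $c$ has $g*J_c=4\pi R\,g$. Equation (5) then gives $\iota^\dagger K\iota=Rm/L$. It also shows that the $\ell=2$ part of $K\iota$ has norm $Q\rho^3/8$.

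For a unit vector $f$ with $\ell\ge4$, apply Cauchy–Schwarz to the non-negative operator $K+D$:

$$
\|\iota^\dagger Kf\|^2\le\Big(\rho+\frac{Rm}L\Big)\frac94\rho^9\le2.3\,\rho^{10}.
$$

Since $Q^2/64<0.33$, we obtain $\|P_hK\iota\|\le\sigma$.

**Step 3. Counting the levels.** Put $\alpha=R/a$ and $T=(1+A_hK_{hh})^{-1}A_h$. Define the Hermitian $d\times d$ matrix

$$
\tau(K)=-e^\dagger Ke+(P_hKe)^\dagger\,T\,(P_hKe), \tag{11}
$$

with eigenvalues $\tau_j$.

**Lemma.** *For any bounded self-adjoint $K$ with $1+K\ge{\rm const}>0$ and $\eta\|K_{hh}\|<1$,*

$$
N(K)-N(0)=\#\{j:\tau_j<\alpha\}-d\,\Theta(\alpha), \tag{12}
$$

*where $\Theta$ is the step function.*

*Proof.* Consider the equation $q_0(\phi,\psi)=\langle\gamma\phi,p\rangle$ for all $\phi$. Integration by parts shows that $\psi$ is a zero-energy interior solution with

$$
R\,\partial_r\psi_{\ell m}+(\ell+1)\psi_{\ell m}=(2\ell+1)p_{\ell m}\quad\text{at }r=R .
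$$

This is the solution (6). By assumption $q_0$ has no null vector, so the solution exists and is unique. It has $\gamma\psi=(1-A)p$, and $A$ is bounded and self-adjoint.

The forms $q_K$ and $q_0$ differ by $-\langle\gamma\phi,K(1+K)^{-1}\gamma\psi\rangle$. A null vector of $q_K$ is therefore the solution with $p=Kc$, where $c=(1+K)^{-1}\gamma\psi$. Consistency requires $(1+K)c=(1-A)Kc$. Null vectors thus correspond one-to-one to solutions of

$$
(1+AK)c=0 .
$$

By Eq. (7), this reads $(1+A_hK)c=-ev$ with $v=\alpha^{-1}e^\dagger Kc$. The inverse of $1+A_hK$ is $1-TP_hK$. Eliminating $c$ gives $\tau(K)v=\alpha v$. So the nullity of $q_K$ equals the multiplicity of $\alpha$ as an eigenvalue of $\tau(K)$.

Now consider the family $tK+s\,\iota\iota^\dagger$, with $0\le t\le1$ and $s\ge0$. Equation (11) gives

$$
\tau(tK+s\,\iota\iota^\dagger)=\tau(tK)-s .
$$

Fix $s$ so large that $\alpha+s$ exceeds every eigenvalue of every $\tau(tK)$. No null vector then occurs as $t$ varies, so the count has the same value $N_*$ at $t=0$ and $t=1$.

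Next lower $s$ to zero. The form increases, and null vectors occur only at isolated values of $s$. Each of them removes one negative direction. At $t=1$ and $t=0$ this gives

$$
N(K)=N_*-\#\{j:\tau_j\ge\alpha\},\qquad N(0)=N_*-d\,\Theta(-\alpha).
$$

Subtracting proves Eq. (12). ∎

**Step 4. The spin average.** By Step 2, the second term of Eq. (11) has norm at most $\eta(\sigma+\nu|\epsilon|)^2/(1-\eta\nu)$. The first term has norm at most $R|m|/L+2\sigma|\epsilon|+\nu|\epsilon|^2$.

Under the hypothesis of (i), therefore, $|\alpha|>\|\tau\|$. The right side of Eq. (12) vanishes, which proves (i).

For (ii), average $K$ over all rotations. The average of the harmonic function $g$ is the constant $g(0)$, so the average of $K$ is $(Rm/L)\,\iota\iota^\dagger$. Since $e$ intertwines the rotations, ${\rm Tr}\,e^\dagger Ke$ is unchanged by this averaging and equals $dRm/L$. This is the cancellation of S–D mixing in the spin average, found for the deuteron in a truncated condition in Ref. [11].

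It follows that $|{\rm Tr}\,\tau|\le dw$. If $\alpha>w$, at least one $\tau_j$ lies below $\alpha$. If $\alpha<-w$, at least one lies above it. In both cases Eq. (12) gives (ii). ∎

The window (8) is sharp to leading order. Take $\xi=\xi_*$ and spinless mesons interacting only in the S and D waves, with $A_2=\pm\eta$. Then

$$
\tau=\pm\eta\,Q^2(R/L)^6\,[1+O(\rho^5)],\qquad Q(\xi_*)^2\simeq21.0 .
$$

By Eq. (12), the two counts differ whenever $R/a$ lies strictly between $0$ and $\tau$.

### 4.5 The exchange tail

Now allow a rotation- and parity-invariant $U$. Absorb its part with $r\le R$ into $V$, and call the remainder $U_>$. Let $a$, $\epsilon$ and $\eta$ refer to the Hamiltonian without $U_>$. Define

$$
\lambda=2\mu\int_R^\infty r\,u(r)\,dr,\qquad k=\frac{\lambda}{1-\lambda}.
$$

Let $\delta'$ be the supremum of the sum of $\|U_>\|$ over all periodic images, including the original.

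**Proposition.** *The tail moves each box level by at most $\delta'$. It leaves $N_\infty$ unchanged if $\lambda<1$, $\eta k<1$ and*

$$
\frac R{|a|}>k\Big(1+\frac{|\epsilon|^2}{1-\eta k}\Big).
$$

*Proof.* The first statement follows from min-max.

For the second, Cauchy–Schwarz along each ray gives

$$
|\psi(r)|^2\le r^{-1}\int_r^\infty|\psi'(s)|^2s^2\,ds .
$$

So $|\langle\psi,U_>\psi\rangle|$ is at most $\lambda$ times the exterior kinetic energy. Thus $N_\infty$ lies between the counts obtained by multiplying that energy by $1\pm\lambda$.

These two problems have the form (10), with

$$
(1+K)^{-1}=1\pm\lambda\,{\rm diag}\frac{\ell+1}{2\ell+1}.
$$

Here $K$ is diagonal in $\ell$ and $\|K\|\le k$. Equation (11) gives $\|\tau\|\le k+k|\epsilon|^2/(1-\eta k)$. By the Lemma, both counts equal $N(0)$. ∎

If $R$ is chosen as a fixed fraction of $L$, then $\lambda$ and $\delta'$ are exponentially small in $L$. Only the position of a level relative to threshold is used, so no continuation onto the left-hand cut arises.

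### 4.6 Application to $D\bar D^*$

The required boundary condition is obtained by making the valence charm quark antiperiodic along the long side. The three spin states form a singlet and a doublet. Set aside the deeply bound charmonia, and suppose $R/|a|>w$. Theorem 2(ii) then gives three possible outcomes.

- If all three further levels are below threshold, there is an additional bound state.
- If there is no further level below threshold, there is no additional bound triplet.
- If the singlet and doublet lie on opposite sides, the test is inconclusive.

As an example, take $U=0$, $R=1$ fm, $L=4$ fm, $\eta\le1$ and $|\epsilon|\le1$. In the critical box $w<0.019$, so the test covers all $|a|\le50$ fm. In the zero-range limit this means binding energies down to about 8 keV. With aspect ratio $5/4$, it covers $|a|\le40$ fm.

The level to be measured lies further from threshold than the pole does. For a zero-range force with $|a|\gg L$, expanding the S-wave quantization condition gives the estimate

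$$
E\approx-\frac1{2\mu c\,aL},\qquad c\approx\frac{\pi\xi_*^3}{12}+\frac{\mathcal Z(3)}{8\pi^2}\approx0.62 .
$$

For $a=20$ fm and $L=4$ fm this is about $-0.4$ MeV, eight times the binding energy. A large negative effective range would reduce the signal, but would not invalidate the test.

This application assumes isospin symmetry and a stable $D^*$, so it requires heavier than physical pions. Like the analysis of Ref. [6], it omits the open hidden-charm and $D\bar D$ channels. The $D\bar D$ omission needs checking here, since its D wave shares a representation of the box with the doublet. These open channels are absent in the isoscalar $DD^*$ system of $T_{cc}$. In either system, pion exchange must be checked against the Proposition, whose estimates are conservative.

## 5. Conclusion

Ref. [1] proposed that the volume dependence of lattice levels could identify near-threshold bound states. I have turned that proposal into inequalities that need no amplitude fit and no partial-wave truncation. For the Hamiltonians (1), the results are as follows.

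- For spin-independent forces, the periodic and antiperiodic levels of one cube enclose each bound-state energy. The only correction is an explicit term from the exchange tail.
- For finite-range forces the intervals are nested in $L$, and neither end can be improved.
- A box with aspect ratio $1.24256$, antiperiodic along its long side, tests for binding even when the state is much larger than the box.
- The unresolved window in $1/a$ is of order $R^5/L^6$, with a sharp leading coefficient for spinless mesons. A window of the same order holds with tensor forces, provided all three spin states lie on the same side of threshold.

Extending the test to the physical X(3872), where the $D\bar D\pi$ channel is open, remains to be done.
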